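# The Gandy–Hyland functional without standard parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sanders proved, from fragments of Transfer and Standard Part, that the Gandy–Hyland functional equals a primitive recursive functional with a nonstandard parameter. From that proof he extracted a term of Gödel's T computing it from Feferman's search operator and the special fan functional. We derive both results from one elementary lemma: each value of the Gandy–Hyland functional is forced by finitely many of its defining equations. Standard Part and the special fan functional turn out to be unnecessary, and the term is written down directly.

## 1. Introduction

Write $Y\in C$ if $Y:\mathbb N^{\mathbb N}\to\mathbb N$ is pointwise continuous. The Gandy–Hyland functional [4] is specified by

$$\Gamma(Y,s)=Y\big(s*0*\lambda n.\,\Gamma(Y,s*(n+1))\big),\tag{GH}$$

where $Y\in C$, $s$ is a finite sequence, and $*$ is concatenation. Its *canonical approximation* is

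$$G(Y,s,M)=\begin{cases}Y(s*00\ldots)&\text{if }|s|\ge M,\\ Y\big(s*0*\lambda n.\,G(Y,s*(n+1),M)\big)&\text{otherwise.}\end{cases}$$

This is a term of Gödel's T. Indeed, put $G_0(s)=Y(s*00\ldots)$ and $G_{j+1}(s)=Y(s*0*\lambda n.\,G_j(s*(n+1)))$. Then $G(Y,s,M)=G_{\max(M-|s|,0)}(s)$.

We use the following abbreviations from [8].

- $\mathrm{GH}(\Gamma)$: equation (GH) holds for all $Y\in C$ and all $s$.
- $\mathrm{GH}_{\rm st}(\Gamma)$: it holds for all standard $Y\in C$ and standard $s$.
- $\mathrm{CA}(\Gamma)$: $\Gamma(Y,s)=G(Y,s,M)$ for all standard $Y\in C$, standard $s$ and nonstandard $M$.
- $\mathrm{MU}(\mu)$: whenever $f:\mathbb N\to\mathbb N$ has a zero, $f(\mu(f))=0$.
- $\mathrm{MPC}(\Psi)$: for $Y\in C$, we have $Y(\alpha)=Y(\beta)$ whenever $\alpha,\beta$ agree in their first $\Psi(Y,\alpha)$ places.
- $\Pi^0_1$-TRANS: every standard $f:\mathbb N\to\mathbb N$ with a zero has a standard zero.
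- $\Sigma^0_2$-TRANS: for standard $f$, if some $m$ satisfies $\forall n\,f(m,n)=0$, then some standard $m$ does.
- STP: every binary sequence agrees with some standard binary sequence at all standard places.
- NPC: for standard $Y\in C$ and standard $\alpha$, we have $Y(\alpha)=Y(\beta)$ whenever $\alpha,\beta$ agree at all standard places.

The system $\text{E-PA}^{\omega*}$ is extensional Peano arithmetic in all finite types, with types for finite sequences. The system P of [1, 8] extends it by a standardness predicate and a fragment of Nelson's internal set theory. Beyond $\text{E-PA}^{\omega*}$, we use only three properties of P.

- **(P1)** A closed term applied to standard arguments is standard.
- **(P2)** A number below a standard number is standard.
- **(HAC)** For formulas $\varphi$ not mentioning standardness, if $\forall^{\rm st}x\,\exists^{\rm st}y\,\varphi(x,y)$, then some standard $H$, with finite sequences as values, satisfies $\forall^{\rm st}x\,\exists y\in H(x)\,\varphi(x,y)$.

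(P1) and (HAC) are given by axioms, and (P2) is immediate from external induction [1, §2.2].

### Previous results

The main theorem of Sanders [8, Theorem 4.1 and Corollary 4.3] is that $\mathrm P+\Sigma^0_2\text{-TRANS}+\mathrm{STP}$ proves

$$\exists^{\rm st}\Gamma\,\big(\mathrm{GH}_{\rm st}(\Gamma)\wedge \mathrm{CA}(\Gamma)\big)\quad\wedge\quad\forall\Gamma\,\big(\mathrm{GH}_{\rm st}(\Gamma)\to \mathrm{CA}(\Gamma)\big).\tag{$\star$}$$

In particular, for standard $Y\in C$ and $s$, the value $G(Y,s,M)$ is the same for all nonstandard $M$. In the second conjunct, neither $\Gamma$ nor its values are assumed standard.

Using the functional interpretation of [1], Sanders then extracts a term $t$ such that $\text{E-PA}^{\omega*}$ with quantifier-free choice proves
$$\Gamma(Y,s)=G\big(Y,s,t(Y,s,\mu,\Theta)\big)$$
whenever $Y\in C$, $\mathrm{GH}(\Gamma)$, $\mathrm{MU}(\mu)$, and $\Theta$ is a *special fan functional* [8, Corollary 4.4]. The functional $\Theta$ is the computational counterpart of STP; we shall not need its definition. A variant replaces $\mu$ by $\Psi$ with $\mathrm{MPC}(\Psi)$, using auxiliary choice functionals [8, Corollary 4.5].

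The survey [9, §5] states these results with the same hypotheses, and I know of no other proof of them. There is a related model-theoretic result of Longley and Normann [6, Theorem 9.5.4], as reported in [8, §4.5]: the Gandy–Hyland functional is total in a computationally closed model exactly when the model satisfies arithmetical comprehension.

### What is new

We give a short proof of the following stronger statements.

**Theorem A.** $\mathrm P+\Pi^0_1\text{-TRANS}$ proves $(\star)$.

**Theorem B.** There is an explicit closed term $K$ of T for which $\text{E-PA}^{\omega*}$ proves the following. Assume $\mathrm{MU}(\mu)$ and put
$$\Gamma_\mu(Y,s)=G\big(Y,s,K(\mu,Y,s)\big).$$
Then $\mathrm{GH}(\Gamma_\mu)$. Moreover, every $\Gamma$ with $\mathrm{GH}(\Gamma)$ satisfies $\Gamma(Y,s)=G(Y,s,M)$ for all $Y\in C$, all $s$ and all $M\ge K(\mu,Y,s)$.

**Theorem C.** Theorem B holds, for another explicit closed term, with $\Psi$ and $\mathrm{MPC}(\Psi)$ in place of $\mu$ and $\mathrm{MU}(\mu)$. Theorem A holds with NPC in place of $\Pi^0_1$-TRANS.

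Adding a dummy variable shows that $\Sigma^0_2$-TRANS implies $\Pi^0_1$-TRANS. So these theorems contain the results of Sanders quoted above. Removing STP and $\Theta$ is a real strengthening: Normann and Sanders showed that $\mathrm P+\Pi^0_1\text{-TRANS}$ does not prove STP, and that $\mu$ computes no special fan functional [7] (see also [11]). None of these earlier results is used below.

## 2. Finitely many equations force each value

In this section we work in $\text{E-PA}^{\omega*}$, with no choice and no nonstandard axioms.

Finite sequences, or *nodes*, are identified with numbers through a primitive recursive coding with $|s|\le s$. The *children* of $s$ are $s*1,s*2,\ldots$. For a node $p$, let $\hat p$ be the function $p*00\ldots$.

Fix $Y\in C$. For $h:\mathbb N\to\mathbb N$ put
$$F(h,s)=Y\big(s*0*\lambda n.\,h(s*(n+1))\big).$$
By continuity of $Y$, for all $h$ and $s$ there is $N$ such that

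$$F(h',s)=F(h,s)\quad\text{whenever $h'$ agrees with $h$ at } s*1,\ldots,s*N.\tag{1}$$

**Definition.** A function $h$ is a *$k$-solution* if $h(t)=F(h,t)$ for all $t<k$. The number $k$ *settles* $s$ if all $k$-solutions take the same value at $s$. A node is *settled* if some $k$ settles it.

A $k$-solution is also a $j$-solution for every $j\le k$. The function $g_k=\lambda t.\,G(Y,t,k)$ is a $k$-solution, because $t<k$ implies $|t|<k$.

Now let $\mu$ be any functional of type two. A predicate $\varphi(\vec x,n)$ of numbers is *decidable* if it is given as $r(\vec x,n)=0$ for a term $r$, possibly with parameters. Such predicates are closed under Boolean operations and bounded quantification. Write $\mu n.\,\varphi(\vec x,n)$ for $\mu(\lambda n.\,r(\vec x,n))$. Say that $\mu$ *searches* $\varphi$ if, for all $\vec x$ and $j$,

$$\varphi(\vec x,j)\ \to\ \varphi\big(\vec x,\mu n.\,\varphi(\vec x,n)\big).\tag{2}$$

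Define three decidable predicates and two terms, all with parameters $\mu$ and $Y$:

$$\begin{aligned}
R(s,k,p)&\ :\equiv\ \hat p\text{ is a $k$-solution and }\hat p(s)\ne g_k(s),\\
S(s,k)&\ :\equiv\ \neg R\big(s,k,\mu p.\,R(s,k,p)\big),\\
K(s)&\ :=\ \mu k.\,S(s,k),\\
U(s,t)&\ :\equiv\ t\text{ is a child of $s$ and }\neg S(t,K(t)),\\
\gamma(s)&\ :=\ g_{K(s)}(s).
\end{aligned}$$

With its parameters displayed, $K$ is the term of Theorem B, and $\gamma(s)=\Gamma_\mu(Y,s)$.

**Lemma.** Let $Y\in C$, and suppose that $\mu$ searches $R$, $S$ and $U$. Then for every $s$:

**(a)** every $K(s)$-solution $h$ satisfies $h(s)=\gamma(s)$;

**(b)** $\gamma(s)=F(\gamma,s)$.

*Proof.* **Step 1: $S(s,k)$ holds if and only if $k$ settles $s$.**

If $S(s,k)$ fails, then some $k$-solution $\hat p$ differs from $g_k$ at $s$, so $k$ does not settle $s$. Conversely, if $k$ does not settle $s$, then some $k$-solution $h$ has $h(s)\neq g_k(s)$. By (1), these $k$ equations and one inequation survive any change of $h$ outside some finite set. So $R(s,k,p)$ holds for a long enough initial segment $p$ of $h$. Since $\mu$ searches $R$, $S(s,k)$ fails.

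Since $\mu$ searches $S$, a settled node $s$ is settled by $K(s)$. Hence (a) holds at every settled node, and $U(s,t)$ says that $t$ is an unsettled child of $s$.

**Step 2: if all children of $s$ are settled, then $s$ is settled and (b) holds at $s$.**

Take $N$ as in (1) for $\gamma$ and $s$. Choose $k$ larger than $s,K(s),K(s*1),\ldots,K(s*N)$. By (a) at the children, every $k$-solution $h$ agrees with $\gamma$ at $s*1,\ldots,s*N$. Therefore
$$h(s)=F(h,s)=F(\gamma,s).$$
So $k$ settles $s$, and (a) holds at $s$. Taking $h=g_k$ gives $\gamma(s)=g_k(s)=F(\gamma,s)$.

**Step 3: every node is settled.**

Suppose $s_0$ is unsettled, and define $s_{i+1}=\mu t.\,U(s_i,t)$ by primitive recursion. By Step 2, every unsettled node has an unsettled child. Since $\mu$ searches $U$, induction shows that each $s_{i+1}$ is an unsettled child of $s_i$.

The sequence $\alpha(i)=s_{i+1}(i)$ extends every $s_i$. By continuity at $\alpha$, there is $i$ such that $Y$ is constant on the sequences extending $s_i$. For $k>s_i$, every $k$-solution $h$ then has
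$$h(s_i)=F(h,s_i)=Y(\alpha).$$
So $s_i$ is settled, a contradiction.

Steps 1 and 2 now give (a) and (b) at every node. ∎

## 3. Proofs of Theorems A and B

**Proof of Theorem B.** If $\mathrm{MU}(\mu)$, then $\mu$ searches every decidable predicate, so the Lemma applies to every $Y\in C$. Part (b) is $\mathrm{GH}(\Gamma_\mu)$. If $\mathrm{GH}(\Gamma)$ and $M\ge K(s)$, then $\lambda t.\,\Gamma(Y,t)$ and $g_M$ are both $K(s)$-solutions. By (a), they agree at $s$. ∎

**Proof of Theorem A.** By $\Pi^0_1$-TRANS,
$$\forall^{\rm st}f\ \exists^{\rm st}n\ \big(\exists j\,f(j)=0\to f(n)=0\big).$$
Take a standard $H$ from (HAC). Let $\mu(f)$ be the first entry of $H(f)$ that is a zero of $f$, or $0$ if there is none. Then $\mu$ finds a zero of every standard function that has one. By (P1), $\mu$ and $\Gamma_\mu$ are standard.

Fix a standard $Y\in C$, and let $\varphi$ be $R$, $S$ or $U$. By (P1), the function defining $\varphi$ is standard. So (2) holds for standard $\vec x,j$, because $\mu$ is then applied to a standard function. The implication (2) itself has a standard characteristic function in the coded tuple $(\vec x,j)$. As it has no standard counterexample, $\Pi^0_1$-TRANS shows that it has no counterexample. Thus $\mu$ searches $R$, $S$ and $U$, and the Lemma applies. Part (b) gives $\mathrm{GH}_{\rm st}(\Gamma_\mu)$.

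Now let $\Gamma$ be any functional with $\mathrm{GH}_{\rm st}(\Gamma)$. Let $s$ be standard and $M$ nonstandard. By (P1), $K(s)$ is standard. By (P2), every $t<K(s)$ is standard and $M>K(s)$. Hence $\lambda t.\,\Gamma(Y,t)$ and $g_M$ are both $K(s)$-solutions, and (a) gives
$$\Gamma(Y,s)=G(Y,s,M).$$
This proves the second conjunct of $(\star)$. Taking $\Gamma=\Gamma_\mu$ proves the first. ∎

This completes the proof of Sanders's main theorem and of its term extraction corollary.

## 4. The continuity versions

Theorem C follows by defining $\mu$ from a modulus of continuity.

Let $\mathbf 0$ and $\mathbf 1$ be the constant sequences. Call $N$ a *modulus* for $Z:\mathbb N^{\mathbb N}\to\mathbb N$ if $Z(\beta)=Z(\mathbf 0)$ whenever $\beta$ vanishes below $N$. We use one observation:

> (3) If $Z$ is nonconstant and depends only on coordinate $j$, then $Z\in C$ and every modulus for $Z$ exceeds $j$.

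For the second assertion, take $\beta$ with $Z(\beta)\ne Z(\mathbf 0)$ and set all its coordinates except $j$ to zero.

Given a functional $m$ of type three, put $c=m(\lambda\beta.\,0)$ and define the terms

$$\begin{aligned}
A_{f,\alpha}(\beta)&=\begin{cases}1&\text{if some $n<\beta(c)$ is the least zero of $f$ and has $\alpha(n)\neq0$,}\\0&\text{otherwise,}\end{cases}\\
B_f(\alpha)&=m(A_{f,\alpha}),\\
\mu_m(f)&=\text{the least $n<m(B_f)$ with $f(n)=0$, or $0$ if there is none.}
\end{aligned}$$

**Claim.** Let $f$ have least zero $j$. Suppose that $m(Z)$ is a modulus for $Z$ whenever $Z\in C$ is one of $A_{f,\mathbf 1}$ and $B_f$. Then $\mu_m(f)=j$.

*Proof.* We have $A_{f,\mathbf 1}(\beta)=1$ exactly when $\beta(c)>j$. By (3), $m(A_{f,\mathbf 1})>c$.

The functional $A_{f,\alpha}$ equals $\lambda\beta.\,0$ if $\alpha(j)=0$, and equals $A_{f,\mathbf 1}$ otherwise. By extensionality, $B_f(\alpha)$ is $c$ in the first case and $m(A_{f,\mathbf 1})>c$ in the second. By (3) again, $m(B_f)>j$. ∎

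**Proof of Theorem C.** If $\mathrm{MPC}(\Psi)$, take $m(Z)=\Psi(Z,\mathbf 0)$. The Claim gives $\mathrm{MU}(\mu_m)$, so we may substitute $\mu_m$ for $\mu$ in Theorem B.

Now work in $\mathrm P+\mathrm{NPC}$, and let $Z\in C$ be standard. By NPC and (P2), every nonstandard number is a modulus for $Z$. The least modulus is therefore standard, since otherwise its predecessor would also be a modulus. Apply (HAC) to
$$\forall^{\rm st}Z\ \exists^{\rm st}N\ (Z\in C\to N\text{ is a modulus for }Z)$$
and take maxima. This gives a standard $m$ returning a modulus for every standard $Z\in C$.

Let $f$ be standard and have a zero. By (P1), $A_{f,\mathbf 1}$, $B_f$ and $\mu_m(f)$ are standard. By the Claim, $\mu_m(f)$ is a zero of $f$. So $\Pi^0_1$-TRANS holds, and Theorem A applies. ∎

## 5. Comparison and credit

The proof of $(\star)$ in [8] uses underspill and four preparatory theorems:

- the extension of STP to Baire space (Theorem 3.2);
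- the derivation of NPC from Transfer, through Kohlenbach's construction of moduli of continuity (Theorem 3.6);
- the comprehension principle $\Omega$-CA (Theorem 3.10);
- a principle of external bar induction (Theorem 3.18).

It then runs three external bar inductions. They show that the approximations have standard values, that these values do not depend on the nonstandard parameter, and that the solution is unique. Obtaining the term further requires normal forms and the soundness theorem of a functional interpretation.

The proof in Sections 2 and 3 uses none of this. It runs a single path argument, for the property "all $k$-solutions agree at $s$, for some $k$". This suffices because the approximations, the exact solutions, and the functions that solve the equation only at standard nodes are all $k$-solutions for the relevant $k$. The property is arithmetical in $Y$ and does not mention standardness, so no standard part is ever taken. Its witness $k$ is the required term.

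Several ingredients are familiar.

- Step 3 is the usual classical proof of bar induction, the traditional justification for recursions such as (GH); see [2, 4, 6].
- Replacing a function quantifier by one over eventually zero sequences, as in Step 1, is a standard device, used for example in [5, Proposition 4.7].
- The construction of a standard $\mu$ from Transfer and (HAC) appears in [10, §3.2].
- The inequality $m(A_{f,\mathbf 1})>c$ is Kreisel's argument against an extensional modulus of continuity, as presented in [3]. Applying $m$ a second time is what avoids the choice functionals of [8, Corollary 4.5].

The further results of [8] on Herbrandisations, pointwise variants and associates are not treated here.
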